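# The modified Arratia flow: optimal initial data, joint mollification limits and strong solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx obtained Konarovskyi's Wasserstein diffusion as an iterated subsequential limit in law of smooth flows, for initial measures with a moment of order greater than two. We construct it from every probability measure and remove the two regularisations simultaneously. We show that Marx's conclusions hold if and only if $\int\sqrt{F(1-F)}\,dx<\infty$, where $F$ is the initial distribution function. We also prove pathwise uniqueness for a class of measures that includes Cantor measures of small positive dimension, and for Baire-generic measures. For these measures the limit equation has a strong solution, and the whole family of smooth flows converges to it.

## 1. Setting and results

Fix $T>0$. Let $\mu$ be a probability measure on $\mathbb R$, with distribution function $F$ and right-continuous quantile function $g$ on $(0,1)$. We write $|A|$ for Lebesgue measure, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L_2=L_2(0,1)$. Put $\mathbb L_2=L_2((0,1),C[0,T])$. Let $\mathbb L_0$ be the Polish space of measurable maps $(0,1)\to C[0,T]$ with metric
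$$d_0(y,y')=\int_0^1\|y(u)-y'(u)\|_\infty\wedge1\,du .$$

The *block* of $u$ at time $t$ is $B(u,t)=\{v:y(v,t)=y(u,t)\}$. A *flow* from $\mu$ (a modified massive Arratia flow) is a random field $y$ such that:

- **(F1)** $y(\cdot,0)=g$, and a.s. every $y(\cdot,t)$ is non-decreasing and right-continuous;
- **(F2)** the $y(u)=y(u,\cdot)$ are continuous square-integrable martingales in a common filtration;
- **(F3)** $d\langle y(u),y(v)\rangle_t=\mathbf 1_{\{v\in B(u,t)\}}|B(u,t)|^{-1}dt$.

For $\sigma\in(0,1]$ let $\varphi_\sigma$ be Lipschitz, with $|\varphi_\sigma|\le1$, equal to $1$ on $[-\sigma/3,\sigma/3]$ and to $0$ outside $(-\sigma/2,\sigma/2)$. Put $\varphi_0=\mathbf 1_{\{0\}}$. Given a Brownian sheet $W$, consider
$$y(u,t)=g(u)+\int_0^t\!\!\int_0^1k_u(v,s)\,W(dv,ds),\qquad k_u=\frac{\Phi_u}{\varepsilon+\|\Phi_u\|^2},\tag{1}$$
where $\Phi_u(v,s)=\varphi_\sigma(y(u,s)-y(v,s))$. A *solution* is a flow satisfying (1) for every $u$ with $\sigma=\varepsilon=0$.

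For $\sigma,\varepsilon\in(0,1]$, equation (1) is solved by a unique field $y_{\sigma,\varepsilon}$, which is adapted to $W$ and satisfies (F1) and (F2) [M, §3]. That construction needs no moment assumption. Indeed, $k_u$ is bounded and Lipschitz in $(y(u)-g(u),\,y-g)\in\mathbb R\times L_2$, so Picard iteration applies to $y-g$. One then has $y(u,t)=z(g(u),t)$, where $z$ is the continuous order-preserving flow of a scalar equation with Lipschitz coefficient.

### Previous results

Konarovskyi constructed a flow from the uniform law [K1], and then from every $\mu$ with a moment of order $p>2$ [K2, Theorem 1.1]. Its relation to Wasserstein geometry is developed in [KR].

Under the same moment assumption, Marx proved that every flow in $\mathbb L_2$ is a solution on an extended probability space [M, Theorem 1.1]. His main result [M, Theorem 1.4] says that $y_{\sigma,\varepsilon}$ converges in law in $\mathbb L_2$ along subsequences, as first $\varepsilon\to0$ and then $\sigma\to0$. The limit satisfies his conditions (C1)–(C5), namely:

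> **(M)** $y$ is a flow with paths in $\mathcal D((0,1),C[0,T])$; blocks never split; $y(\cdot,t)$ is a continuous square-integrable $L_2$-valued martingale; and the number $N(t)$ of blocks is finite for all $t>0$.

Uniqueness in law is known for finitely supported $\mu$ [K2, §3]. Marx leaves uniqueness and strong existence open. The later paper [KM] keeps the moment assumption and calls uniqueness "one of the biggest problems". I know of no earlier weakening of the moment assumption, and of no uniqueness or strong existence result for a probability measure with infinite support.

### New results

**Theorem A (arbitrary data, joint limit).** For every $\mu$, the family $(y_{\sigma,\varepsilon})$ is tight in $\mathbb L_0$. Every limit point in law of $(y_{\sigma,\varepsilon},W)$ as $(\sigma,\varepsilon)\to(0,0)$, at any relative speed, is a solution from $\mu$ together with its driving sheet.

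Define
$$J(\mu)=\int_{\mathbb R}\sqrt{F(1-F)}\,dx=\int_{(0,1)}\sqrt{u(1-u)}\,dg(u).$$
This functional is known from the study of empirical measures [BL].

**Theorem B (the exact threshold).**

(a) If $J(\mu)<\infty$, then Theorem A holds in $\mathbb L_2$, every flow from $\mu$ satisfies (M), and
$$\mathbb EN(t)\le1+\sqrt{2/(\pi t)}\,J(\mu).$$

(b) If $J(\mu)=\infty$, then for every flow from $\mu$ and every $t\in(0,T]$, a.s. $N(t)=\infty$ and $y(\cdot,t)\notin L_2$.

Iterated limit points are joint limit points, so (a) contains Marx's theorem, and (b) shows that the new hypothesis cannot be weakened. For example, let $\mu(|x|>r)\asymp r^{-2}(\log r)^{-\beta}$, so that no moment of order $p>2$ is finite. Part (a) applies when $\beta>2$. When $1<\beta\le2$, the flow starts in the Wasserstein space $\mathcal P_2(\mathbb R)$ and leaves it immediately.

Let $\mathcal U$ be the set of $\mu$ for which *pathwise uniqueness* holds: two solutions with the same filtration and sheet coincide. Write $[x\pm\rho]=[x-\rho,x+\rho]$.

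**Theorem C (pathwise uniqueness).** For every $K\ge4$ there is $d(K)>0$ with the following property. Suppose that $\Sigma=\operatorname{supp}\mu$ is compact, has Hausdorff dimension less than $d(K)$, and satisfies:

- **(D)** $\mu[x\pm2\rho]\le K\mu[x\pm\rho]$ for all $x\in\Sigma$ and $\rho>0$;
- **(P)** every interval of length $\rho$ contains an open interval of length $\rho/K$ disjoint from $\Sigma$.

Then $\mu\in\mathcal U$.

**Theorem D (strong solutions, no subsequences).** If $\mu\in\mathcal U$, there is a solution $y$ adapted to $W$, all solutions have the same law, and $y_{\sigma,\varepsilon}\to y$ in probability in $\mathbb L_0$. If also $J(\mu)<\infty$, then
$$\lim_{(\sigma,\varepsilon)\to(0,0)}\mathbb E\int_0^1\sup_{t\le T}|y_{\sigma,\varepsilon}(u,t)-y(u,t)|^2\,du=0 .$$
Moreover, $\mathcal U\cap\mathcal P_p(\mathbb R)$ is a dense $G_\delta$ subset of the Wasserstein space $\mathcal P_p(\mathbb R)$ for every $1\le p<\infty$.

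By [M, Theorem 1.1], the martingale problem (F1)–(F3) is therefore well posed for the measures in Theorem C. I do not prove uniqueness for all $\mu$. In particular, the case of the uniform law remains open.

**Examples.** Theorem C covers finitely supported measures and all the measures $\sum_{j\ge0}(1-a)a^j\delta_{b^j}$ with $a,b\in(0,1)$, whose supports have dimension zero.

It also covers the uniform measure on the two-piece Cantor set with sufficiently small contraction ratio $r\le1/3$. The dimension is $\log2/\log(1/r)$, and $K=18$ works for every such $r$. For (D), let $r^n\le\rho<r^{n-1}$. Then $[x\pm\rho]$ contains a piece of generation $n$, while $[x\pm2\rho]$ meets only one piece of generation $(n-2)_+$. For (P), suppose the middle third of the interval contains $x\in\Sigma$, and take the least $n\ge 0$ with $r^n\le\rho/6$. The generation-$n$ piece containing $x$ is followed by a gap longer than $\rho/18$.

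## 2. Preliminaries

If $d\langle Z\rangle=q\,dt$, we call $q$ the *rate* of $Z$. The use of the time-change bound in (a) below for differences of particles is due to Konarovskyi [K1, K2].

**Lemma 1.** Let $Z\ge0$ be a continuous martingale with $Z_0=z$ and rate $q$. Then $Z$ is absorbed at $0$, and for $x,\lambda,\delta>0$:

(a) $\mathbb P(\sup Z\ge x)\le z/x$ and $\mathbb P(\langle Z\rangle_T\ge x)\le z\sqrt{2/(\pi x)}$;

(b) $\mathbb E[\langle Z\rangle_T\wedge x]\le2z\sqrt x$ and $\mathbb E\int_0^T\mathbf 1_{\{q\ge\lambda\}}dt\le2z\sqrt{T/\lambda}$;

(c) $\mathbb E\int_0^T\mathbf 1_{\{Z<\delta\}}q\,dt\le\delta^2$.

*Proof.* Optional stopping gives absorption and the first bound. By time change, $\langle Z\rangle_T$ is at most the time a Brownian motion needs to go from $z$ to $0$, which gives the second. Integrating it gives the first bound in (b), and the choice $x=\lambda T$ gives the other. For (c), apply Itô's formula to $(\delta-Z)_+^2$. ∎

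Call the jump points of $y(\cdot,t)$ *knots*, and denote their set by $S_t$.

**Lemma 2.** Let $y$ be a flow.

(i) A.s., for all $t>0$, $y(\cdot,t)$ is a step function on every compact subinterval of $(0,1)$. For Borel $f\ge0$,
$$\mathbb E\sum_{u\in S_t}f(u)\le\sqrt{\frac2{\pi t}}\int f(u)\sqrt{u(1-u)}\,dg(u).\tag{2}$$
This part needs (F2) and (F3) only for a dense set of labels $u,v$.

(ii) A.s., blocks never split and $y\in\mathcal D((0,1),C[0,T])$.

*Proof.* (i) Take $a<b$ in a countable dense set $Q$, and let $Z=y(b)-y(a)$. While $Z>0$, the blocks of $a$ and $b$ are disjoint and lie in $(0,b)$ and $(a,1)$ respectively. So the rate of $Z$ is at least $1/b+1/(1-a)$, and
$$\mathbb P(Z_t>0)\le\sqrt{\tfrac2{\pi t}}\,\Big(\tfrac1b+\tfrac1{1-a}\Big)^{-1/2}\big(g(b)-g(a)\big).$$
Sum this over nested $Q$-partitions of a fixed interval $(a,b]$ with mesh tending to $0$. The number of subintervals on which $y(\cdot,t)$ increases is monotone under refinement. Its limit $n_t$ has expectation at most the right side of (2) for $f=\mathbf 1_{(a,b]}$. On $(a,b]$, the Stieltjes measure of $y(\cdot,t)$ consists of at most $n_t$ atoms. By absorption, $n_t$ is non-increasing in $t$. This proves (i).

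(ii) Add to $Q$ the jump points of $g$ and the endpoints of its intervals of constancy. Absorption for pairs in $Q$, together with (F1), shows that blocks never split.

By Lemma 1(a) and monotonicity, for each $u\in Q$ the convergence $y(v)\to y(u-)$ as $v\uparrow u$ is a.s. uniform in time. Hence $y(u,t)\to g(u)$ and $y(u-,t)\to g(u-)$ as $t\downarrow0$, for all $u\in Q$. For monotone functions this implies $y(\cdot,t)\to g$ locally uniformly. Thus $y$ is the locally uniform limit, as $s\downarrow0$, of the $C[0,T]$-valued step functions $u\mapsto y(u,\cdot\vee s)$. ∎

**Gap martingales.** Let $P_t$ be the orthogonal projection that averages over the blocks at time $t$. By (F3) and Fubini's theorem, $(f,y(\cdot,t))$ is a martingale of rate $\|P_tf\|^2$ when $f$ is bounded with compact support. This holds for all $f\in L_2$ if $\mathbb E\|y\|_{\mathbb L_2}^2<\infty$.

Let $G_t$ be the Stieltjes measure of $y(\cdot,t)$. We use test functions $\phi\ge0$ of two kinds: Lipschitz functions with compact support in $(0,1)$, and, when $g$ is bounded, indicators of finite unions of intervals. We set $\phi(0)=\phi(1)=0$. Then $G_t(\phi)$ is a non-negative continuous martingale, and
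$$d\langle G(\phi),G(\psi)\rangle_t=\sum\frac{(\phi(b)-\phi(a))(\psi(b)-\psi(a))}{b-a}\,dt,\tag{3}$$
where the sum runs over the blocks, with endpoints $a<b$.

For Lipschitz functions this follows from $G_t(\phi)=-(\phi',y(\cdot,t))$. For indicators, $G(\phi)$ is a linear combination of one-sided limits $y(u\pm)$, $u\in[0,1]$. These limits exist in $L^1(\mathbb P)$ and uniformly in time. On each $[s,T]$ with $s>0$ they coincide with a nearby $y(v)$, so (F3) applies.

If $\phi\psi=0$, each numerator in (3) equals $-\phi(a)\psi(b)-\phi(b)\psi(a)$. Therefore
$$\phi\psi=0\quad\Longrightarrow\quad d\langle G(\phi),G(\psi)\rangle\le0.\tag{4}$$

## 3. The threshold

Here we prove Theorem B, except for convergence in $\mathbb L_2$, which is proved in §5.

**The case $J<\infty$.** The bound on $\mathbb EN(t)$ is (2) with $f=1$. Since $\int_0^1|B(u,t)|^{-1}du=N(t)$, Doob's inequality gives
$$\mathbb E\|y-g\|_{\mathbb L_2}^2\le4\int_0^T\mathbb EN(t)\,dt<\infty .$$
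Minkowski's inequality gives $\|g-g(\frac12)\|\le\int\sqrt{u\wedge(1-u)}\,dg\le\sqrt2J$. With Lemma 2, this proves (M).

**The case $J=\infty$.** The two endpoints are treated alike, so assume $\int_{3/4}^1\sqrt{1-u}\,dg=\infty$. For $j\ge2$, let $\phi_j$ be the tent function supported on $[1-2^{1-j},1-2^{-1-j}]$ with peak value $2^{-j/2}$ at $1-2^{-j}$. Then $\|\phi_j'\|^2=3$, and $\sum_j\phi_j(u)\ge\frac12\sqrt{1-u}$ on $[\frac34,1)$.

Hence, for one parity of $j$, the partial sums $\psi_n$ over that parity satisfy $a_n:=G_0(\psi_n)\to\infty$. Distinct tents of equal parity have zero product, and $\langle G(\phi_j)\rangle_t\le3t$. By (4) and Lemma 1(b),
$$\operatorname{Var}G_t(\psi_n)\le2\sqrt{3t}\,a_n .$$
So $G_t(\psi_n)/a_n\to1$ in probability.

Put $R_n=\sum_{u\in S_t}\psi_n(u)(1-u)^{-1/2}$. By (2), $\mathbb ER_n\le a_n/\sqrt t$. Consider the event
$$\mathcal E=\big\{\sqrt{1-u}\;G_t(\{u\})\to0\text{ as }u\uparrow1\big\}.$$
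On $\mathcal E$, for every $\eta>0$, we have $G_t(\psi_n)\le\eta R_n+C_\eta$ with a finite random $C_\eta$ that does not depend on $n$. Thus $\mathbf 1_{\mathcal E}G_t(\psi_n)/a_n\to0$ in probability, and so $\mathbb P(\mathcal E)=0$.

For $u>\frac12$, monotonicity gives
$$(1-u)\,G_t(\{u\})^2\le\int_u^1\big(y(v,t)-y(\tfrac12,t)\big)^2dv .$$
Therefore $\{N(t)<\infty\}\subset\{y(\cdot,t)\in L_2\}\subset\mathcal E$, which proves (b). ∎

## 4. Estimates uniform in $\sigma$ and $\varepsilon$

In this section $y$ is either $y_{\sigma,\varepsilon}$ or a solution. Constants may depend on $T$.

Fix $t>0$. If $\sigma>0$, the *cells* are the sets $\{v: j\sigma/3\le y(v,t)<(j+1)\sigma/3\}$, and two cells are *neighbours* if their indices differ by at most $3$. If $\sigma=0$, the cells are the blocks, and each is its own only neighbour. In both cases a cell has at most seven neighbours.

Let $p(u)>0$ be the measure of the cell of $u$, and $\hat p(u)$ the total measure of its neighbours. Since $\Phi_u=1$ on the cell of $u$, we have $p(u)\le\|\Phi_u\|^2\le1$. Together with the support condition on $\varphi_\sigma$, this gives
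$$\frac{p(u)}4\le\|k_u\|^2\le\frac1{p(u)},\qquad k_u\perp k_v\ \text{ unless the cells of }u,v\text{ are neighbours}.\tag{5}$$
Also, $|y(u)-y(v)|$ is a non-negative martingale of rate $\|k_u-k_v\|^2$.

Below, $h$ and $h'$ range over $\{2^{-j}:j\ge2\}$. Put $\Delta_h(u)=g(u+h)-g(u)$ for $u\le\frac12$, and $\Delta_h(u)=g(u)-g(u-h)$ for $u>\frac12$. Let
$$\Theta_h(u)=\sum_{h'\le h}\Delta_{h'}(u)/\sqrt{h'} .$$
By Fubini's theorem, $\int_0^1\Delta_h\,du\le2\int\min(h,v,1-v)\,dg(v)$. Also $\sum_h\min(h,w)/\sqrt h\le C\sqrt w$. The same computation on a compact interval $[a,b]\subset(0,1)$ gives $\int_a^b\Delta_h\,du\le C_{a,b}h$. Hence
$$\int_0^1\Theta_{1/4}\,du\le CJ(\mu),\qquad\int_a^b\Theta_h\,du\le C_{a,b}\sqrt h,\tag{6}$$
where $C_{a,b}$ depends on $g$ only through local bounds.

The next lemma refines the approach of [M, §4.1].

**Lemma 3.** $\displaystyle\mathbb E\int_0^T\|k_u\|^2\,\mathbf 1_{\{\|k_u\|^2\ge56/h\}}\,dt\le C\,\Theta_h(u).$

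*Proof.* Suppose $\|k_u\|^2\ge56/h$. If $\|k_v-k_u\|<\|k_u\|/2$, then by (5) $v$ lies in a neighbouring cell of measure at most $4/\|k_u\|^2$. Such $v$ have total measure at most $h/2$. So $\|k_u-k_v\|^2\ge14/h$ for at least half of the $v$ in the interval of length $h$ that defines $\Delta_h(u)$. Averaging Lemma 1(b) over this interval gives
$$\mathbb E\int_0^T\mathbf 1_{\{\|k_u\|^2\ge56/h\}}dt\le C\sqrt h\,\Delta_h(u).$$
Apply this with $h'\le h$, multiply by $112/h'$, and sum. ∎

Now let $y_n$ be a sequence of such processes, with parameters $(\sigma_n,\varepsilon_n)$ and initial laws $\mu_n\to\mu$ weakly. The functions $g_n$ are locally uniformly bounded and converge to $g$ at its continuity points. Put $\nu=\mathbb P\otimes dt\otimes du$ and
$$R_{n,\delta}(u)=\int_0^1\mathbf 1_{\{|y_n(v)-y_n(u)|<\delta\}}\big(1-\Phi^n_u(v)\big)^2dv .$$

**Lemma 4.** (i) $\lim_{\delta\downarrow0}\sup_n\nu(p_n<\delta)=0$.

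(ii) If $\sigma_n\to0$, then $\lim_{\delta\downarrow0}\limsup_n\int R_{n,\delta}\,d\nu=0$.

*Proof.* We drop the index $n$.

(i) Let $u\in[a,1-a]$ and $h\le a/2$, and suppose $h/4\le\hat p(u)<h/2$. The neighbours of the cell of $u$ lie in $(u-h/2,u+h/2)$, and one of them, $V$, has measure at least $h/28$. At least one of the intervals $(u-h,u-h/2)$ and $(u+h/2,u+h)$ meets no neighbour of $V$. By (5), $\|k_v-k_w\|^2\ge h/112$ on a subset of $(u-h,u+h)^2$ of measure at least $h^2/56$. Averaging Lemma 1(b) over this square gives
$$\mathbb E\int_0^T\mathbf 1_{\{h/4\le\hat p(u)<h/2\}}dt\le C\,\frac{g(u+h)-g(u-h)}{\sqrt h}.$$
Integrating in $u$ and summing over scales, we get
$$\nu\big(a\le u\le1-a,\ \hat p<h/2\big)\le C_a\sqrt h .$$
Summing over cells shows that $|\{u:p(u)\le\eta\hat p(u)\}|\le7\eta$ for every $\eta>0$. These two bounds prove (i).

(ii) Let $\delta\ge\sigma$, write $p=p(u)$, and put
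$$D=\int_0^1\mathbf 1_{\{|y(v)-y(u)|<2\delta\}}\|k_u-k_v\|^2dv .$$
By Lemma 1(c), $\int D\,d\nu\le4\delta^2$. By (5), the cells that are not neighbours of the cell of $u$ contribute at most $16D/p$ to $R_\delta(u)$.

Let $V$ be a neighbouring cell, let $v\in V$, and put $c_u=(\varepsilon+\|\Phi_u\|^2)^{-1}\ge\frac12$. On the cell of $u$ we have $k_u-k_v\ge c_u-c_v$. Hence
$$(c_u-c_v)_+\le\|k_u-k_v\|/\sqrt p .$$
On $V$ we have
$$0\le c_u(1-\Phi_u)=(c_u-c_v)+(k_v-k_u).$$
Therefore $e_V:=\int_V(1-\Phi_u)^2\le16\|k_u-k_v\|^2/p$. Integrating over $v\in V$ and using $e_V\le4|V|$ gives $e_V^2\le64D/p$. Altogether,
$$R_\delta(u)\le\min\big(4,\ 16D/p+56\sqrt{D/p}\,\big).$$
Now (ii) follows from (i) and the bound on $D$. ∎

## 5. Passage to the limit

**Proposition 5.** Let $y_n$ be as in §4, driven by $W_n$.

(i) The sequence $(y_n,W_n)$ is tight, with $y_n$ regarded as an element of $\mathbb L_0$.

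(ii) If $(\sigma_n,\varepsilon_n)\to(0,0)$, every limit point is a solution from $\mu$ with its sheet. For two such sequences $y_n,y_n'$ with a common sheet and filtration, every joint limit point is a pair of solutions with a common sheet and filtration.

(iii) If $\mu_n=\mu$ and $J(\mu)<\infty$, then $\|y_n(u)\|_\infty^2$ is uniformly integrable under $\mathbb P\otimes du$.

*Proof.* For (i) and (ii) we may pass to subsequences freely.

*Uniform integrability.* By (6), $\sum_h|\Delta^n_h-\Delta_h|/\sqrt h\to0$ locally in $L^1$, and hence a.e. along a subsequence. By Lemma 3, for a.e. $u$ the sequence $\|k^n_u\|^2$ is uniformly integrable on $\Omega\times[0,T]$.

Split the integrand $k_u^n$ according to whether $\|k^n_u\|^2\ge56/h$. This writes $y_n(u)-g_n(u)$ as a martingale of bounded rate plus a martingale whose $L^2$ norm is uniformly small when $h$ is small. So $y_n(u)$ is tight in $C[0,T]$, and $\|y_n(u)\|_\infty^2$ is uniformly integrable. Under the hypothesis of (iii), $\int_0^1\Theta_h\,du\to0$ by (6). The same splitting, integrated in $u$, proves (iii).

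*Tightness.* Choose a countable dense set $Q$ of labels as above, all continuity points of $g$. By (F1), $y_n$ is determined by its values on $Q$. By Skorokhod's theorem we may assume that $W_n\to W$ and $y_n(v)\to\tilde y(v)$, $v\in Q$, uniformly and a.s. Define
$$y(u,t)=\inf\{\tilde y(v,t):v\in Q,\ v>u\}.$$
Then (F1) holds. Lemma 1(a) gives
$$\mathbb P\big(\|y_n(u)-y_n(v)\|_\infty>x\big)\le|g_n(u)-g_n(v)|/x,$$
and for $u,v\in Q$ this bound passes to the limit. By monotonicity, each $y(u)$ is a.s. continuous, and $y_n(u)\to y(u)$ in probability at every continuity point of $g$. Thus $y_n\to y$ in probability in $\mathbb L_0$, proving (i).

*The coefficients.* Let $B(u,t)$ be the blocks of $y$. Since $\sigma_n\to0$, we have $\Phi^n_u(v)\to0$ in $\nu\otimes dv$-measure on $\{v\notin B(u,t)\}$. On $\{v\in B(u,t)\}$, $y_n(u)-y_n(v)\to0$ in measure, so Lemma 4(ii) gives $\Phi_u^n(v)\to1$. Hence
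$$\|\Phi^n_u-\mathbf 1_{B(u,t)}\|\to0\quad\text{in }\nu\text{-measure}.$$
Since $\|\Phi^n_u\|^2\ge p_n(u)$, Lemma 4(i) shows that $|B(u,t)|>0$ $\nu$-a.e. Therefore $k_u^n\to k_u:=\mathbf 1_{B(u,t)}/|B(u,t)|$ in $\nu$-measure. Along a further subsequence, uniform integrability gives convergence in $L^2(\Omega\times[0,T];L_2)$ for a.e. $u$.

*The equation.* For such $u$ the martingale identities pass to the limit. In the filtration generated by $(y,W)$, $W$ is a Brownian sheet and $y(u)$ is a square-integrable martingale with
$$d\langle y(u)\rangle=\|k_u\|^2dt,\qquad d\langle y(u),W(a,\cdot)\rangle=(k_u,\mathbf 1_{(0,a]})\,dt\quad(0<a\le1).$$
The functions $\mathbf 1_{(0,a]}$ span a dense subspace of $L_2$, so the difference of the two sides of (1) has zero bracket. Thus (1), (F2) and (F3) hold on a set of labels of full measure, and Lemma 2(i) applies.

For an arbitrary $u$, let $v\downarrow u$ within that set. Then $y(v,T)\to y(u,T)$ in $L^2$ by domination, so $k_v$ is Cauchy in $L^2(\Omega\times[0,T];L_2)$. For each $t>0$, eventually $k_v(t)=k_u(t)$. Hence (1) holds for $u$ too.

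For two sequences, use the same argument in the filtration generated by $(y,y',W)$. ∎

Theorem A follows from (i) and (ii). When $J<\infty$, part (iii) and Vitali's theorem upgrade the convergence on the Skorokhod space to $\mathbb E\|y_n-y\|_{\mathbb L_2}^2\to0$. This completes the proof of Theorem B.

## 6. Proof of Theorem C

Let $y,y'$ be solutions with a common sheet and filtration. We first show that a discrepancy between them can be traced back through all earlier times. We then show that at most scales it is erased with probability bounded below. A covering argument finishes the proof.

### Step 1. Tracing a discrepancy backwards

We will have $d(K)<1$, so $|\Sigma|=0$. Thus $dg$ is carried by the countable set $S_0$ of jumps of $g$. By Lemma 2, a.s. the sets $S_t$, $t>0$, are finite, non-increasing and contained in $S_0$.

Integrate (1) over $(0,u)$. The stochastic integrand becomes $P_s\mathbf 1_{(0,u)}$, which equals $\mathbf 1_{(0,u)}$ as long as $u$ is a knot. Hence a.s.
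$$\int_0^uy(v,t)\,dv=\int_0^ug(v)\,dv+W(u,t)\qquad\text{for all }t>0,\ u\in S_t\cup\{0,1\}.\tag{7}$$
The same holds for $y'$, with knots $S_t'$. So the position of a block is determined by its endpoints and by $W$.

Call a component of $(0,1)\setminus(S_t\cap S'_t)$ *discrepant* if it contains a knot of either solution at time $t$.

**Claim.** If $0<s<t$, every discrepant component $(a,b)$ at time $t$ contains a discrepant component at time $s$.

Up to time $t$, the points $a,b$ are common knots or belong to $\{0,1\}$. Let
$$\mathcal T=\{r\in[s,t]:S_r\cap(a,b)=S_r'\cap(a,b)\}.$$
By (7), $r\in\mathcal T$ if and only if $y(\cdot,r)=y'(\cdot,r)$ on $(a,b)$. So $\mathcal T$ is closed. The finite sets $S_r,S_r'$ are constant on a right neighbourhood of every $r>0$, since jump sizes are continuous in time. Thus $s\in\mathcal T$ would imply $t\in\mathcal T$, which is false. This proves the claim.

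### Step 2. Scales around a point

Fix $x\in\Sigma$. Put
$$\eta=10^{-8},\qquad\kappa=\log_2K\ge2,\qquad\rho_j=K^{-j},\qquad w_j=\mu[x\pm\rho_j].$$
A *hole* is a component of $\mathbb R\setminus\Sigma$. By (P), at each level $j$ we can choose two holes of length at least $\rho_j/(2K)$, meeting $[x-\rho_j,x-\rho_j/2]$ and $[x+\rho_j/2,x+\rho_j]$ respectively.

Let $I_j$ be the interior of the set of labels $u$ for which $g(u)$ lies between these holes. Its endpoints are the corresponding jumps of $g$, or $0$ or $1$ for an unbounded hole. We have $|I_j|\le w_j$, and
$$u\notin S_0,\quad|g(u)-x|\le\rho_j/2\quad\Longrightarrow\quad u\in I_j.\tag{8}$$

The endpoints of the two holes are of four *types*: left or right, and inner (nearer to $x$) or outer. Infinite endpoints are ignored throughout. Fix a type, let $z_j$ be the endpoint of that type, and let $L_j$ be the length of its hole. Define
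$$\Lambda_j=\max(|z_j-x|,\rho_j),\qquad r_j=\frac{\Lambda_j^{1-1/\kappa}\rho_j^{1/\kappa}}{50K},\qquad U_j=\operatorname{int}\{u:|g(u)-z_j|\le\eta r_j/2\}.$$
For inner endpoints, $\Lambda_j=\rho_j$. The hole at level $j+1$ is the hole at level $j$ or lies nearer to $x$, so $\Lambda_j$ is non-increasing. Also $\Lambda_j\le L_j+\rho_j\le3KL_j$. Consequently
$$r_{j+1}\le r_j/2,\qquad r_j<L_j/16,\qquad G_0(U_j)\le\eta r_j.\tag{9}$$
The interval $U_j$ is adjacent to an endpoint of $I_j$. It lies inside $I_j$ for an inner type and outside $I_j$ for an outer type.

Since $[x\pm\rho_j]\subset[z_j\pm2\Lambda_j]$, iterating (D) gives
$$|U_j|\ge K^{-1}\Big(\frac{\eta r_j}{4\Lambda_j}\Big)^{\kappa}w_j=c_K\frac{\rho_j}{\Lambda_j}\,w_j .$$
As $1+2/\kappa\le2$, it follows that $|U_j|r_j^2\ge c_K'w_j\rho_j^2$. We can therefore choose $\delta=\delta(K)\in(0,1]$ such that, for all types,
$$s_j:=\delta w_j\rho_j^2\le\eta^2|U_j|r_j^2,\qquad s_{j+1}\le s_j/16.\tag{10}$$
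We consider only levels with $s_j\le T$.

Let $\bar y_j(t)$ be the average of $y(\cdot,t)$ over $U_j$. It is a martingale of rate at most $1/|U_j|$. Call level $j$ *calm* if, for both solutions and all types,
$$G_{s_{j+1}}(U_j)\le\sqrt\eta\,r_j\qquad\text{and}\qquad|\bar y_j(s_{j+1})-\bar y_j(0)|\le r_j.\tag{11}$$
This event belongs to $\mathcal F_{s_{j+1}}$. Call level $j$ *successful* if $I_j$ is the interior of a block of both solutions at time $s_j$.

### Step 3. Most levels are calm

**Claim.** Among $n$ consecutive levels, at least $n/2$ are calm, except with probability at most $16e^{-n/200}$.

There are at most $16$ conditions in (11). It suffices to show that each fails at more than $n/32$ levels with probability at most $e^{-n/200}$. Fix a solution and a type. Level indices below range over those of the given levels at which this type is present.

*First condition.* The sets $A_j=U_j\setminus\bigcup_{i>j}U_i$ are disjoint finite unions of intervals. Put $\xi_j=\sup_tG_t(A_j)/r_j$.

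Given a set $\mathcal J$ of levels and numbers $x_j>0$, stop each $G(A_j)$ when it first becomes at least $x_jr_j$. By (4) and Itô's formula, the product over $\mathcal J$ of the stopped martingales is a non-negative supermartingale. With (9), this gives
$$\mathbb P(\xi_j>x_j\text{ for all }j\in\mathcal J)\le\prod_{j\in\mathcal J}\frac{\eta}{x_j}.\tag{12}$$

We have $G_t(U_i)/r_i\le\sum_{j\ge i}2^{i-j}\xi_j$. So failure at level $i$ requires $\xi_j>b_{j-i}$ for some $j\ge i$, where $b_l=\frac14\sqrt\eta\,(3/2)^l$. The number of failures is therefore at most $\sum_jn_j$, where $n_j=\#\{l\ge0:\xi_j>b_l\}$. Now
$$(5/4)^{n_j}=1+\tfrac14\sum_{l\ge0}(5/4)^l\,\mathbf 1_{\{\xi_j>b_l\}} .$$
Expanding the product over $j$ and using (12) gives
$$\mathbb E\,(5/4)^{\sum_jn_j}\le(1+6\sqrt\eta)^n .$$
By Markov's inequality, the probability in question is at most $(1+6\sqrt\eta)^n(4/5)^{n/32}\le e^{-n/200}$.

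*Second condition.* Put $M_j(t)=(\bar y_j(t\wedge s_{j+1})-\bar y_j(0))/r_j$. By (10), its rate is at most $\eta^2/s_j$. For any choice of signs,
$$\Big\langle\sum_j\pm M_j\Big\rangle_T\le\eta^2\sum_{i,j}\frac{s_i\wedge s_j}{\sqrt{s_is_j}}\le\eta^2\sum_{i,j}4^{-|i-j|}\le2\eta^2n .$$
Applying the exponential martingale and summing over signs gives
$$\mathbb E\exp\Big(\eta^{-1}\sum_j|M_j(T)|\Big)\le(2e)^n .$$
The probability in question is at most $(2e)^ne^{-n/(32\eta)}\le e^{-n/200}$. This proves the claim.

### Step 4. A calm level can succeed

**Claim.** There is $\pi_0=\pi_0(K)\in(0,1)$ such that, on the event that level $j$ is calm,
$$\mathbb P(\text{level }j\text{ is successful}\mid\mathcal F_{s_{j+1}})\ge\pi_0 .$$

Condition on $\mathcal F_{s_{j+1}}$. From that time on, both systems are finite and have bounded rates. We drop the index $j$ from $I,U,z,r,L,\rho,\bar y$.

By (11), at time $s_{j+1}$ every particle with label in $U$ is within $2r$ of $z$. So the endpoints of $I$ other than $0,1$ are still knots, and $G_{s_{j+1}}(I)\le3\rho$.

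Let $\theta=s_j-s_{j+1}\ge s_j/2$, let $c$ be the midpoint of $I$, and set
$$f(v)=\beta\,\frac{c-v}{|I|}\,\mathbf 1_I(v),\qquad\beta=\frac{48\rho}\theta .$$
Let $\mathbb Q$ be the equivalent Girsanov measure that adds the drift $f$ to the white noise on $[s_{j+1},s_j]$. The second moment of its density is
$$\exp(\theta\|f\|^2)=\exp(192\rho^2|I|/\theta)\le e^{384/\delta}.\tag{13}$$

Consider one of the solutions. Let $\tau$ be the first time at which an endpoint of $I$ in $(0,1)$ ceases to be a knot. Under $\mathbb Q$, the particle $y(v)$ has drift $P_tf(v)$. Before $\tau$, this drift vanishes outside $I$, and on $I$ it is non-increasing with mean zero. So on $[s_{j+1},\tau\wedge s_j]$ the following hold.

1. Each $G(U)$ is a non-negative supermartingale. By (11), it exceeds $r$ with probability at most $\sqrt\eta$.

2. The drift of each $\bar y$ is zero or points away from the adjacent hole. By (10) and the maximal inequality, its martingale part moves by more than $r$ with probability at most $\eta^2$.

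3. While $G(I)>0$, the midpoints of the first and last blocks in $I$ are at least $|I|/2$ apart. So $G(I)$ has drift at most $-\beta/2$. Since $G(I)\ge0$,
$$\mathbb Q\big(\tau>s_j,\ G_{s_j}(I)>0\big)\le\frac{3\rho}{\beta\theta/2}=\frac18 .$$

Outside the exceptional events in 1 and 2, no particle with label in $U$ enters the adjacent hole by more than $4r<L/4$, up to and including time $\tau\wedge s_j$. The jumps at the endpoints of $I$ then stay positive, so $\tau>s_j$.

Thus $I$ fails to be the interior of a block of this solution at time $s_j$ with $\mathbb Q$-probability at most $\frac18+4(\sqrt\eta+\eta^2)\le\frac14$. The measure $\mathbb Q$ is the same for both solutions, so the level is successful with $\mathbb Q$-probability at least $\frac12$. By the Cauchy–Schwarz inequality and (13), the claim holds with $\pi_0=\frac14e^{-384/\delta}$.

### Step 5. Covering the support

Take $n$ consecutive levels, and let $n_{\rm c}$ be the number of calm ones. Conditioning successively at the times $s_j$ and using Step 4 gives
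$$\mathbb E\big[\mathbf 1_{\{\text{no success}\}}(1-\pi_0)^{-n_{\rm c}}\big]\le1 .$$
Together with Step 3, this yields
$$\mathbb P(\text{no success among the }n\text{ levels})\le16e^{-n/200}+(1-\pi_0)^{n/2}\le17K^{-dn}\tag{14}$$
for some $d\in(0,1)$ that depends only on $K$. This is the constant $d(K)$.

Fix $t\in(0,T]$ and choose $j_0$ with $\rho_{j_0}^2\le t$. Since $\Sigma$ is compact and has dimension less than $d$, it has a finite cover by intervals $[x_i\pm\rho_{j_i}/2]$, with $x_i\in\Sigma$ and $j_i>j_0$, for which $\sum_i\rho_{j_i}^d$ is arbitrarily small. Apply Steps 2–4 at each $x_i$, with levels $j_0<j\le j_i$. This involves finitely many times $s_j$, all less than $t$.

Suppose $S_t\ne S_t'$. By Step 1 there are nested discrepant components at all these times. Choose $u\notin S_0$ in the smallest one. Since $g(u)\in\Sigma$, it lies in some $[x_i\pm\rho_{j_i}/2]$. By (8), $u$ belongs to every interval $I_j$ attached to $x_i$ with $j_0<j\le j_i$. At a successful level, $I_j$ is a component that is not discrepant. So none of these levels is successful. By (14),
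$$\mathbb P(S_t\ne S_t')\le17\rho_{j_0}^{-d}\sum_i\rho_{j_i}^d .$$
Hence $S_t=S_t'$ a.s. By (7), $y(\cdot,t)=y'(\cdot,t)$ a.s., and continuity in time gives $y=y'$. ∎

## 7. Proof of Theorem D

We use the criterion of Gyöngy and Krylov [GK, Lemma 1.1]. Random elements of a Polish space converge in probability if every pair of subsequences has a further subsequence whose joint law converges to a law on the diagonal.

Let $\mu\in\mathcal U$. Proposition 5 verifies the criterion for $y_{\sigma_n,\varepsilon_n}$ along every sequence $(\sigma_n,\varepsilon_n)\to(0,0)$. Interlacing two sequences shows that the limit $y$ does not depend on the sequence. Its right-continuous version is a solution by Theorem A. It is an adapted functional $\Psi(W)$ of the sheet, because every $y_{\sigma,\varepsilon}$ is.

In any filtration for which $W$ is a Brownian sheet, $\Psi(W)$ is still a solution. By pathwise uniqueness, every solution driven by $W$ equals $\Psi(W)$. This gives uniqueness in law. If $J(\mu)<\infty$, Proposition 5(iii) gives convergence in mean square.

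The last assertion follows from a category argument of the kind introduced by Orlicz for ordinary differential equations. Define
$$\chi(\mu)=\sup\mathbb E\,d_0(y,y'),$$
where the supremum is over all pairs of solutions from $\mu$ with a common sheet and filtration. Proposition 5, with $\sigma_n=\varepsilon_n=0$, shows that $\chi$ is upper semicontinuous under weak convergence. Hence $\mathcal U=\bigcap_m\{\chi<1/m\}$ is a $G_\delta$ for the weak topology, and its trace on $\mathcal P_p(\mathbb R)$ is a $G_\delta$ there. By Theorem C it contains the finitely supported measures, which are dense. ∎
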